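\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\tH}{\widetilde{\operatorname{H}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
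\newcommand{\ch}{\operatorname{ch}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\git}{/\!\!/}

\title[The period of an LPZ variety from its singular locus]{The period of Li, Pertusi and Zhao's variety\\ from its singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~Giovenzana, L.~Giovenzana and Onorati computed the period of the moduli spaces of type OG10 attached to a cubic fourfold, and deduced a criterion for them to be birational to moduli spaces of (twisted) sheaves on a K3 surface. We give a short proof of both results. The period is read off from the singular locus by means of Fujiki's relation, with no reduction to the corresponding theorem for K3 surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Moduli spaces of sheaves on K3 surfaces are a basic source of irreducible holomorphic symplectic manifolds, and they are particularly useful because their periods can be computed. Fix a Mukai vector $v$ of positive square and a generic polarisation. Two cases lead to such a manifold:
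\begin{itemize}
\item $v$ is primitive, and the moduli space is smooth, with second cohomology Hodge-isometric to $v^\perp$ (see \cite{Yos01});
\item $v$ is twice a vector of square $2$, and the moduli space is singular, with a symplectic resolution of type OG10 (\cite{OG,LS,PR13}).
\end{itemize}
In the second case Perego and Rapagnetta showed that the second cohomology of the singular space is again $v^\perp$, while that of the resolution is an explicit lattice $\Gamma_v$ (\cite{PR13,PR14}).

Both cases also occur in the Kuznetsov component of a cubic fourfold. The first is treated in \cite{BLMNPS}. The second gives the \emph{LPZ varieties} of Li, Pertusi and Zhao (\cite{LPZ}). F.~Giovenzana, L.~Giovenzana and Onorati proved that Perego and Rapagnetta's description holds for LPZ varieties (\cite[Propositions~2.8 and~2.15]{GGO}). Our first purpose is to give a simpler proof of this theorem, see Theorem~\ref{thm:period} and Theorem~\ref{thm:Mukai}.

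The proof in \cite{GGO} is the last link of a chain of reductions. The isometry is computed on O'Grady's original example (\cite{Rap,Per}). It is carried to all Gieseker moduli spaces by deformations and Fourier--Mukai transforms (\cite{PR13,PR14}), then to twisted sheaves and Bridgeland stability conditions (\cite{MZ}), and finally to LPZ varieties through relative moduli spaces over families of cubic fourfolds. Sacc\`a follows the same pattern for the other non-primitive vectors (\cite{Sac}).

We replace this chain by one intersection number. The singular locus of the moduli space $M$ is the symmetric square of a smooth fourfold $X$, the moduli space for the primitive vector. Adding a fixed object gives a morphism $j\colon X\to M$, and we prove:
\begin{center}
\emph{The restriction $j^*\colon\oH^2(M,\Z)\to\oH^2(X,\Z)$ is a Hodge-isometry.}
\end{center}
Indeed, let $\Sigma$ be the exceptional divisor of the resolution. Computing $\int\alpha^8\Sigma^2$ on the resolution and on $X\times X$ relates the two Beauville--Bogomolov--Fujiki forms by
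\[
q(\Sigma)\,q(\alpha)^4=-6\,q_X(j^*\alpha)^4 .
\]
A discriminant count shows that $q(\Sigma)$ divides $12$, and this forces $q(\Sigma)=-6$ and $q(\alpha)=q_X(j^*\alpha)$. The lattice $\Gamma_v$ comes out of the same count. The argument is identical for cubic fourfolds, K3 surfaces and twisted K3 surfaces, so the periods of the singular moduli spaces of sheaves are obtained along the way instead of being quoted.

The inputs are stated in Section~\ref{section:known}. They are the theory for primitive vectors, the existence and shape of the resolution, and the second Betti number, discriminant and Fujiki constant of type OG10. Deformation arguments do enter the proofs of these results, but no isometry or cohomology class of a singular moduli space has to be followed along a family.

The second purpose of the paper is to derive from the period the answer to the following question, due to \cite[Proposition~3.1 and Theorem~3.2]{GGO}.
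\begin{center}
\underline{{\bf Q}}: For which cubic fourfolds does an LPZ variety have a moduli space of\\ (twisted) sheaves on a K3 surface as a birational model?
\end{center}
This is Theorem~\ref{thm:birational}. Here we keep the strategy of \cite{GGO}, namely transcendental lattices in one direction and the Global Torelli Theorem in the other, but we need no equivalence between the Kuznetsov component and a derived category. The statement includes arbitrary birational maps in the twisted case. That refinement is due to Felisetti, F.~Giovenzana and Grossi (\cite{FGG}), whose lattice-theoretic proof of the criterion takes the periods from \cite{PR13,PR14} as known.

Two ideas in our computation have precedents. Perego and Rapagnetta compare moduli spaces for different multiples of a Mukai vector through direct sums in \cite{PR20} (see also \cite{OPR}); their induction uses the case OG10 as one of its starting points. Applying Fujiki's relation to intersection numbers with exceptional divisors is the method by which Rapagnetta found the lattice of O'Grady's example (\cite{Rap}).

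\section{Moduli spaces of O'Grady type}\label{section:known}

We work over the complex numbers, in the following two settings.
\begin{itemize}
\item Let $V$ be a smooth cubic fourfold and $\sA_V=\langle\sO_V,\sO_V(1),\sO_V(2)\rangle^\perp$ its Kuznetsov component. We write $\tH=\tH(\sA_V)\subset\operatorname{K}_{\rm top}(V)$ for the Mukai lattice of \cite{AT}, with pairing $-\chi$. Semistability refers to a stability condition $\tau$ in the connected component constructed in \cite{BLMS}.
\item Let $S$ be a projective K3 surface and $B\in\oH^2(S,\Q)$. We consider sheaves twisted by the Brauer class of $B$, so that $B=0$ gives ordinary sheaves. We write $\tH=\tH(S,B,\Z)$ for the Mukai lattice of $S$ with $(2,0)$-part $\exp(B)\oH^{2,0}(S)$, as in \cite{HS}. Semistability is in the sense of Gieseker, for a polarisation $H$.
\end{itemize}
In both settings $\tH$ is even and unimodular of signature $(4,20)$, and it has a Hodge structure of weight $2$ with $h^{2,0}=1$.

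Fix an integral $(1,1)$-class $\lambda_0\in\tH$ with $\lambda_0^2=2$ and put $\lambda=2\lambda_0$. For sheaves we assume that $\lambda_0$ is a positive Mukai vector, for instance of positive rank. The lattice $\lambda^\perp=\lambda_0^\perp$ has rank $23$ and discriminant $2$; discriminants are always taken in absolute value.

We assume that $\tau$, respectively $H$, is generic for $\lambda$. Thus semistable objects of class $\lambda_0$ are stable, and a strictly semistable object of class $\lambda$ has two stable factors, both of class $\lambda_0$. Let $X$ and $M$ be the moduli spaces of semistable objects of class $\lambda_0$ and $\lambda$. We call $M$ a \emph{moduli space of O'Grady type}. In the first setting it is the LPZ variety $M_\lambda(V,\tau)$, and in the second we denote it by $M_\lambda(S,B,H)$.

\begin{theorem}[{\cite[Theorem~29.2]{BLMNPS}; for sheaves \cite{Yos01,Yos06}, \cite[Section~6]{BM}}]\label{thm:primitive}
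The space $X$ is a projective irreducible holomorphic symplectic fourfold of type $\mathrm{K3}^{[2]}$. The Mukai morphism of a quasi-universal family is a Hodge-isometry $\theta_0\colon\lambda^\perp\to\oH^2(X,\Z)$.
\end{theorem}

Direct sum defines a morphism $s\colon X\times X\to M$ onto the strictly semistable locus. By uniqueness of the stable factors, its fibres are the orbits of the involution exchanging the two copies of $X$.

\begin{theorem}[{\cite[Section~3]{LPZ}; for sheaves \cite{LS}, \cite[Theorem~1.6]{PR13}}]\label{thm:resolution}
The space $M$ is a normal projective variety, and $\Sing(M)=s(X\times X)$. The blow-up $\pi\colon\tM\to M$ of the reduced singular locus is a symplectic resolution, and $\tM$ is of type OG10. The singularities are transversally of type $A_1$ away from the image of the diagonal. Over the image of the diagonal, the fibres of $\pi$ are Lagrangian Grassmannians $\operatorname{LG}(2,4)$, that is, smooth quadric threefolds.
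\end{theorem}

For twisted sheaves, this is established in the proofs of \cite[Proposition~2.2 and Corollary~3.16]{MZ}.

The exceptional locus of the blow-up $\pi$ has pure dimension $9$, and its part over the diagonal has dimension $7$. Hence it is a prime divisor $\Sigma$, and $-\Sigma$ is $\pi$-ample. We denote by $\ell\cong\mathbb P^1$ a general fibre of $\Sigma\to\Sing(M)$. By adjunction, $\Sigma\cdot\ell=-2$.

Put $L=\oH^2(\tM,\Z)$, and let $q$ and $q_X$ be the Beauville--Bogomolov--Fujiki forms of $\tM$ and $X$. The last input consists of invariants of the two deformation types.

\begin{theorem}[\cite{Bea,Rap}]\label{thm:Fujiki}
The lattice $L$ is even, of rank $24$ and discriminant $3$. For $\beta\in L$ and $a\in\oH^2(X,\Z)$ one has
\[
\int_{\tM}\beta^{10}=945\,q(\beta)^5,\qquad \int_Xa^4=3\,q_X(a)^2 .
\]
\end{theorem}

Differentiating the first relation gives
\begin{equation}\label{eqn:polar}
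\int_{\tM}\alpha^9\beta=945\,q(\alpha)^4\,q(\alpha,\beta)\qquad(\alpha,\beta\in L).
\end{equation}

\section{The period of LPZ varieties}\label{section:period}

\subsection{Restriction to the singular locus}
Let $M$ be any moduli space of O'Grady type. Fix a point $[E_0]\in X$ and consider the finite morphism
\[
j\colon X\longrightarrow M,\qquad [E]\longmapsto[E\oplus E_0].
\]

\begin{lemma}\label{lemma:Leray}
The map $\pi^*\colon\oH^2(M,\Z)\to L$ is injective, with image
\[
\Lambda=\{\beta\in L\mid\beta\cdot\ell=0\}.
\]
\end{lemma}

\begin{proof}
The fibres of $\pi$ are connected and simply connected, so $\pi_*\Z=\Z$ and $R^1\pi_*\Z=0$. By the Leray spectral sequence, $\pi^*$ is injective and its image consists of the classes that vanish on every fibre. These classes lie in $\Lambda$.

Conversely, let $\beta\in\Lambda$ and let $F$ be a fibre of positive dimension. Specialising $\ell$ gives a non-zero effective $1$-cycle in $F$ on which $\beta$ has degree $0$. Since $F$ is $\mathbb P^1$ or a quadric threefold, $\oH^2(F,\Z)$ is generated by an ample class. Hence $\beta|_F=0$.
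\end{proof}

From now on we identify $\oH^2(M,\Z)$ with $\Lambda$. It is a primitive sublattice of $L$ of rank $23$, and a sub-Hodge structure.

\begin{proposition}\label{prop:key}
The class $\Sigma$ is orthogonal to $\Lambda$ and has square $-6$, and $\Lambda\oplus\Z\Sigma$ has index $2$ in $L$. The map $j^*\colon\Lambda\to\oH^2(X,\Z)$ is a Hodge-isometry.
\end{proposition}

\begin{proof}
Fix an ample class $h$ on $M$. Then $q(h)>0$ because $\int h^{10}>0$, and $q_X(j^*h)>0$ because $j^*h$ is ample.

For $\alpha\in\Lambda$ we have $\int\alpha^9\Sigma=0$, since $\pi(\Sigma)$ has dimension $8$. By \eqref{eqn:polar}, the polynomial $q(\alpha)^4q(\alpha,\Sigma)$ vanishes on $\Lambda$. As $q(h)\neq0$, the class $\Sigma$ is orthogonal to $\Lambda$.

We now compute $\int\alpha^8\Sigma^2$ in two ways. The coefficients of $t^2$ in
\[
\int_{\tM}(\alpha+t\Sigma)^{10}=945\,\bigl(q(\alpha)+t^2q(\Sigma)\bigr)^5
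\]
give $\int\alpha^8\Sigma^2=105\,q(\alpha)^4q(\Sigma)$. On the other hand, put $a=j^*\alpha$. Since $X$ is simply connected and $s$ restricts to $j$ on both $X\times\{E_0\}$ and $\{E_0\}\times X$, we have $s^*\alpha=a\otimes1+1\otimes a$. Using the projection formula, $\Sigma\cdot\ell=-2$, and the fact that $s$ has degree $2$ onto $\Sing(M)$, we find
\[
\int_{\tM}\alpha^8\Sigma^2=-2\int_{\Sing(M)}\alpha^8=-\int_{X\times X}(s^*\alpha)^8
=-\binom84\Bigl(\int_Xa^4\Bigr)^2=-630\,q_X(a)^4 .
\]
Therefore
\begin{equation}\label{eqn:key}
q(\Sigma)\,q(\alpha)^4=-6\,q_X(j^*\alpha)^4\qquad\text{for all }\alpha\in\Lambda .
\end{equation}

Taking $\alpha=h$ gives $q(\Sigma)=-6c^4$, where $c=q_X(j^*h)/q(h)$ is a positive rational number. Since $q(\Sigma)$ is an integer and $6$ is squarefree, $c$ is an integer. The sublattice $\Lambda\oplus\Z\Sigma$ consists of the classes of even degree on $\ell$, so its index $m$ in $L$ is $1$ or $2$. Comparing discriminants,
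\[
6c^4\cdot\disc(\Lambda)=3m^2 .
\]
The only solution is $m=2$, $c=1$ and $\disc(\Lambda)=2$. In particular $q(\Sigma)=-6$.

Now \eqref{eqn:key} says that the polynomials $q$ and $q_X\circ j^*$ on $\Lambda$ have the same fourth power. So they differ by a constant factor, which is $c=1$. Thus $j^*$ is an isometric embedding between two lattices of rank $23$ and discriminant $2$, and hence it is bijective. It respects the Hodge structures because $j$ is algebraic.
\end{proof}

Let $\sigma$ be a class of type $(1,1)$ and square $-6$, orthogonal to $\lambda^\perp$. The lattice introduced in \cite{PR14} is
\[
\Gamma_\lambda=\Bigl\{\,x+\tfrac k2\,\sigma\ \Big|\ x\in(\lambda^\perp)^*,\ k\in\Z,\ \text{and $k$ is even if and only if $x\in\lambda^\perp$}\Bigr\}.
\]
As $\lambda^\perp$ has discriminant $2$, the sublattice $\lambda^\perp\oplus\Z\sigma$ has index $2$ in $\Gamma_\lambda$.

\begin{theorem}\label{thm:period}
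For every moduli space $M$ of O'Grady type, the maps
\[
\theta=(j^*)^{-1}\circ\theta_0\colon\lambda^\perp\longrightarrow\oH^2(M,\Z)
\]
and
\[
\Gamma_\lambda\longrightarrow\oH^2(\tM,\Z),\qquad x+\tfrac k2\,\sigma\longmapsto\pi^*\theta(x)+\tfrac k2\,\Sigma,
\]
are Hodge-isometries.
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:key} and Theorem~\ref{thm:primitive}. Identify $\lambda^\perp\oplus\Z\sigma$ with $\Lambda\oplus\Z\Sigma$ by $\theta$ and $\sigma\mapsto\Sigma$. This preserves the forms and the Hodge structures.

Any $\beta\in L$ can be written as $x+\frac k2\Sigma$, with $k=-\beta\cdot\ell\in\Z$ and $x\in\Lambda_\Q$. Pairing with $\Lambda$ shows that $x\in\Lambda^*$. If $k$ is even, then $x\in L\cap\Lambda_\Q=\Lambda$. If $k$ is odd, then $x\notin\Lambda$, because $\Sigma/2$ has square $-3/2$ and is not in $L$. Hence $L\subset\Gamma_\lambda$. Both lattices contain $\Lambda\oplus\Z\Sigma$ with index $2$, so they coincide.
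\end{proof}

\begin{example}
For the Mukai vector $2\lambda_1+2\lambda_2$ of \cite{LPZ} and a suitable $\tau$, the fourfold $X$ is the Fano variety of lines of $V$ (see the introduction of \cite{LPZ}). By Proposition~\ref{prop:key}, this LPZ variety has the same period as the Fano variety.
\end{example}

\subsection{The Mukai morphism}
The result of \cite{GGO} also specifies the isometry: it is the one induced by a quasi-universal family. We now check that $\theta$ is this map. The verification is not needed in Section~\ref{section:birational}.

Let $M=M_\lambda(V,\tau)$. For a scheme or stack $T$, a perfect complex $F$ on $T\times V$ and a class $x\in\lambda^\perp$, we denote by $\mu_F(x)\in\oH^2(T,\Q)$ the component of degree $2$ of
\[
\operatorname{pr}_{T*}\bigl(\ch(F)\cdot\operatorname{pr}_V^*(\ch(x^\vee)\operatorname{td}_V)\bigr).
\]
It is additive in $F$ and commutes with base change. Suppose that the fibres of $F$ have class proportional to $\lambda$. Then the component of degree $0$ is $\chi(x,F_t)=0$, so for any vector bundle $W$ on $T$ we have
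\begin{equation}\label{eqn:twist}
\mu_{F\otimes W}(x)=\operatorname{rk}(W)\,\mu_F(x).
\end{equation}
The Mukai morphism of the stable locus $M^s$ is $\theta^s=\frac1\rho\mu_F\colon\lambda^\perp\to\oH^2(M^s,\Q)$, where $F$ is a quasi-universal family of similitude $\rho$. We fix the sign of $\theta_0$ by using the same formula on $X$.

We need a cohomological version of Kempf's descent criterion for line bundles. It is a standard consequence of the topology of affine quotients; compare \cite{Kin} for a general base change theorem.

\begin{lemma}\label{lemma:descent}
Let $p\colon\mathfrak Y\to Y$ be a good moduli space, where $\mathfrak Y$ is an algebraic stack of finite type with affine diagonal. Then $p^*\colon\oH^2(Y,\Q)\to\oH^2(\mathfrak Y,\Q)$ is injective. Its image consists of the classes that vanish on $BG_z$ for every closed point $z$, where $G_z$ is the stabiliser.
\end{lemma}

\begin{proof}
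We have $\oH^0(BG_z,\Q)=\Q$ and $\oH^1(BG_z,\Q)=0$. By the Leray spectral sequence, it is enough to show that the restriction $(R^ip_*\Q)_{p(z)}\to\oH^i(BG_z,\Q)$ is bijective. By the \'etale slice theorem \cite[Theorem~4.12]{AHR}, we may assume that $p$ is $[A/G]\to A\git G$, where $A$ is affine, $G=G_z$ is reductive and $z\in A$ is a fixed point.

Let $K\subset G$ be a maximal compact subgroup and $C\subset A$ a Kempf--Ness set. By \cite{Nee,Sch}, $C$ is proper over $A\git G$ and meets each fibre in a single $K$-orbit, contained in the closed $G$-orbit. Moreover, there is a $K$-equivariant deformation retraction of $A$ onto $C$ over $A\git G$. Proper base change for $C\to A\git G$ now identifies the stalk with $\oH^i_K(\{z\},\Q)=\oH^i(BG,\Q)$.
\end{proof}

\begin{theorem}\label{thm:Mukai}
For $x\in\lambda^\perp$, the class $\theta(x)$ is the unique element of $\oH^2(M,\Q)$ that restricts to $\theta^s(x)$ on $M^s$. In particular, the Mukai morphism of an LPZ variety extends uniquely to $M$, and the extension is a Hodge-isometry from $\lambda^\perp$ onto $\oH^2(M,\Z)$.
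\end{theorem}

\begin{proof}
We have $M^s=\tM\setminus\Sigma$, so the kernel of $L_\Q\to\oH^2(M^s,\Q)$ is $\Q\Sigma$. It meets $\Lambda_\Q$ trivially, which proves uniqueness.

Let $p\colon\fM\to M$ and $p_0\colon\fX\to X$ be the morphisms from the stacks of semistable objects, and let $\sE$ and $\sE_0$ be the universal objects. The stacks are of finite type with affine diagonal, and $p$ and $p_0$ are good moduli spaces (\cite[Theorem~21.24]{BLMNPS}; see also \cite[Section~1]{Sac}). A quasi-universal family of similitude $\rho$ pulls back to the universal object tensored with a vector bundle of rank $\rho$. Hence \eqref{eqn:twist} gives
\[
p^*\theta^s(x)=\mu_{\sE}(x)|_{p^{-1}(M^s)},\qquad p_0^*\theta_0(x)=\mu_{\sE_0}(x).
\]

A closed point $z$ of $\fM$ is a polystable object $\bigoplus_iW_i\otimes E_i$, where the $W_i$ are vector spaces and the $E_i$ are distinct stable objects of class $\lambda$ or $\lambda_0$. Regarding the $W_i$ as vector bundles on $BG_z$, we get
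\[
\mu_\sE(x)|_{BG_z}=\sum_i\chi(x,E_i)\,c_1(W_i)=0 .
\]
By Lemma~\ref{lemma:descent}, $\mu_\sE(x)=p^*\alpha$ for some $\alpha\in\oH^2(M,\Q)$. The injectivity in the same lemma, applied over $M^s$, gives $\alpha|_{M^s}=\theta^s(x)$.

Finally, the family $\sE_0\oplus\operatorname{pr}_V^*E_0$ defines a morphism $\fX\to\fM$ lifting $j$. The constant summand contributes nothing in degree $2$, so $p_0^*j^*\alpha=\mu_{\sE_0}(x)=p_0^*\theta_0(x)$. Since $p_0^*$ is injective, $j^*\alpha=\theta_0(x)$, that is, $\alpha=\theta(x)$.
\end{proof}

\section{Which LPZ varieties are birational to moduli spaces of sheaves?}\label{section:birational}

Let $\sC_d$ be the Hassett divisor of cubic fourfolds of discriminant $d$. The relevant conditions on $d$ are
\begin{center}
$(**)$: the congruence $2n^2+2n+2\equiv0\pmod d$ has a solution;\\
$(**')$: every prime $p\equiv2\pmod3$ divides $d/2$ to an even power.
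\end{center}
We write $N_V$ for the lattice of integral $(1,1)$-classes in $\tH(\sA_V)$. It contains a copy of $A_2$ (\cite{AT}), so it is non-degenerate of signature $(2,\operatorname{rk}N_V-2)$. The two conditions will only be used through the following translation.

\begin{theorem}[{\cite[Theorem~3.1]{AT}, \cite[Theorem~1.3 and Corollary~2.8]{Huy}}]\label{thm:Hassett}
The cubic fourfold $V$ lies on some $\sC_d$ with $d$ satisfying $(**)$ if and only if $N_V$ contains a unimodular hyperbolic plane $U$. It lies on some $\sC_d$ with $d$ satisfying $(**')$ if and only if $N_V$ contains a non-zero isotropic vector.
\end{theorem}

We also recall the Global Torelli Theorem, in the form we need. A \emph{prime exceptional divisor} is a prime divisor of negative square.

\begin{theorem}[\cite{Ver,Mar,Ono}]\label{thm:Torelli}
Let $Y$ and $Y'$ be projective manifolds of type OG10, and let $g\colon\oH^2(Y,\Z)\to\oH^2(Y',\Z)$ be a Hodge-isometry.
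\begin{enumerate}
\item The manifolds $Y$ and $Y'$ are birational.
\item Suppose that $g$ maps a non-empty open set of K\"ahler classes to classes in the positive cone which pair positively with all prime exceptional divisors of $Y'$. Then $g$ is induced by a birational map.
\end{enumerate}
\end{theorem}

Indeed, by \cite[Theorem~5.4]{Ono}, whichever of $\pm g$ preserves the positive cones is a parallel transport operator. The two items are then \cite[Theorem~1.3 and Corollary~5.7]{Mar}.

As in \cite{GGO}, we call a birational map $M\dashrightarrow M'$ \emph{stratum preserving} if its domain of definition meets $\Sing(M)$ and it induces a dominant rational map $\Sing(M)\dashrightarrow\Sing(M')$. Objects attached to $M'$ are marked with a prime.

\begin{proposition}\label{prop:strata}
Let $M$ and $M'$ be moduli spaces of O'Grady type such that $\Lambda$ and $\Lambda'$ are Hodge-isometric. Then $M$ and $M'$ are birational, and the birational map can be chosen to be stratum preserving.
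\end{proposition}

\begin{proof}
By Theorem~\ref{thm:period}, every Hodge-isometry $g\colon\Lambda\to\Lambda'$ extends to a Hodge-isometry $g\colon L\to L'$ with $g(\Sigma)=\Sigma'$. Theorem~\ref{thm:Torelli}(1) gives the first claim. For the second claim, we choose $g$ so that it is itself induced by a birational map.

Symplectic singularities are rational, so $\oH^i(M,\sO_M)=\oH^i(\tM,\sO_{\tM})$. The exponential sequence then identifies $\Pic(M)$ with the $(1,1)$-classes in $\Lambda$, and likewise for $M'$. Choose ample classes $h$ on $M$ and $h'$ on $M'$ which are orthogonal to no $(-2)$-class of the respective Picard groups. The reflections in the $(-2)$-classes of $\Pic(M')$ generate a group acting transitively on the chambers that these classes cut out in the positive cone. After composing $g\colon\Lambda\to\Lambda'$ with a sign and such reflections, we may therefore assume that the segment $I=[g(h),h']$ lies in one chamber.

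We claim that no prime exceptional divisor $D\neq\Sigma'$ on $\tM'$ is orthogonal to a point of $I$. Let $\delta$ be the primitive class on the ray of $D$. The reflection in $\delta$ is integral by \cite[Proposition~6.2]{Mar}, so $2\delta/q(\delta)\in(L')^*$. Since $L'$ is even of discriminant $3$, this gives $q(\delta)\in\{-2,-6\}$. Write $\delta=x+\frac k2\Sigma'$ as in Theorem~\ref{thm:period}. Then $2x/q(\delta)\in(\Lambda')^*$, and so
\[
y=4x/q(\delta)\in\Pic(M').
\]
The divisor $D$ is not contracted by $\pi'$, so $q(\delta,h')>0$ by \eqref{eqn:polar}, and $x\neq0$. If $D$ is orthogonal to a point of $I$, then so is $x$, and the Hodge index theorem gives $q(x)=q(\delta)+\frac32k^2<0$. This leaves three cases.
\begin{itemize}
\item If $k=\pm1$, then $q(y)=-2$ for both values of $q(\delta)$.
\item If $k=0$ and $q(\delta)=-2$, then $x$ is a $(-2)$-class of $\Pic(M')$.
\item If $k=0$ and $q(\delta)=-6$, then $q(y)=-8/3$.
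\end{itemize}
The first two contradict the choice of $I$, and the third is impossible. This proves the claim.

The hyperplanes orthogonal to integral $(1,1)$-classes of square $-2$ or $-6$ are locally finite in the positive cone of $\tM'$. So for small $\epsilon>0$ the segment $I-\epsilon\Sigma'$ lies in the positive cone and meets no hyperplane orthogonal to a prime exceptional divisor. This includes $\Sigma'$, with which its points have pairing $6\epsilon$. The classes $h-\epsilon\Sigma$ and $h'-\epsilon\Sigma'$ are ample. Hence $g(h-\epsilon\Sigma)$, and every nearby $(1,1)$-class, pairs positively with all prime exceptional divisors. By Theorem~\ref{thm:Torelli}(2), $g$ is induced by a birational map $\tilde f\colon\tM\dashrightarrow\tM'$.

The map $\tilde f$ is an isomorphism in codimension one. The prime divisor $\tilde f(\Sigma)$ is orthogonal to $h'$, so it is contracted by $\pi'$ and equals $\Sigma'$. It remains to see that the induced map $f\colon M\dashrightarrow M'$ is defined at the generic point of $\Sing(M)$. We may take $h'$ very ample. Then $f$ is given by the linear system of $g^{-1}(h')\in\Pic(M)$. Its pullback to $\tM$ is the strict transform of a free linear system on $\tM'$, so it does not have $\Sigma$ as a fixed component. Thus $\Sing(M)$ is not contained in the base locus.
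\end{proof}

The next lemma follows the construction in \cite[Section~2]{Huy}, arranged so that the Mukai vector has positive rank.

\begin{lemma}\label{lemma:K3}
Suppose that $N_V$ contains a non-zero isotropic vector. Then there are a projective K3 surface $S$, a class $B\in\oH^2(S,\Q)$ and a Hodge-isometry $\tH(\sA_V)\cong\tH(S,B,\Z)$ which sends $\lambda_0$ to a vector of positive rank. If $N_V$ contains $U$, one can take $B=0$.
\end{lemma}

\begin{proof}
Choose isotropic vectors $e,f\in N_V\otimes\Q$ with $(e,f)=-1$, and choose them integral if $N_V$ contains $U$. If both are orthogonal to $\lambda_0$, replace $e$ by the isotropic vector $e+f+\lambda_0$. After exchanging $e$ and $f$ and changing both signs if necessary, we have $(e,\lambda_0)<0$. Rescaling $e$ and $f$ by inverse positive factors, we make $e$ a primitive vector of $N_V$.

As $\tH(\sA_V)$ is even and unimodular, it contains an isotropic vector $f_0$ with $(e,f_0)=-1$. We take $f_0=f$ if $f$ is integral. Then $\tH(\sA_V)=\Z f_0\oplus P\oplus\Z e$, where $P=\langle e,f_0\rangle^\perp$ is a K3 lattice, and in these coordinates the form is the Mukai pairing. The first coordinate of $\lambda_0$ is $-(e,\lambda_0)>0$. Moreover $f=(1,B,B^2/2)$ for some $B\in P_\Q$, and $B=0$ if $f_0=f$.

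A generator of $\tH(\sA_V)^{2,0}$ is orthogonal to $e$ and $f$, so it has the form $(0,\omega,\omega\cdot B)=\exp(B)\omega$, with $\omega^2=0$ and $\omega\cdot\bar\omega>0$. By surjectivity of the period map, $(P,\omega)$ is the period of a K3 surface $S$, and then $\tH(\sA_V)=\tH(S,B,\Z)$. Finally, $N_V\otimes\Q$ is isometric to $(U\oplus\operatorname{NS}(S))\otimes\Q$ and has two positive directions. So $\operatorname{NS}(S)$ contains a class of positive square, and $S$ is projective.
\end{proof}

\begin{theorem}\label{thm:birational}
Let $M=M_\lambda(V,\tau)$ be an LPZ variety. The following are equivalent:
\begin{enumerate}
\item $M$ is birational to a moduli space of sheaves of O'Grady type on a projective K3 surface;
\item there is a stratum preserving birational map from $M$ to such a moduli space;
\item $V$ lies on some $\sC_d$ with $d$ satisfying $(**)$.
\end{enumerate}
The same equivalences hold with twisted sheaves in place of sheaves and $(**')$ in place of $(**)$.
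\end{theorem}

\begin{proof}
Assume (3). By Theorem~\ref{thm:Hassett} and Lemma~\ref{lemma:K3}, there is a Hodge-isometry $\tH(\sA_V)\cong\tH(S,B,\Z)$ sending $\lambda$ to a vector $v$ of positive rank, with $B=0$ in the case $(**)$. Choose a $v$-generic polarisation $H$ and put $M'=M_v(S,B,H)$. Theorem~\ref{thm:period} gives Hodge-isometries $\Lambda\cong\lambda^\perp\cong v^\perp\cong\Lambda'$, so (2) follows from Proposition~\ref{prop:strata}. Clearly (2) implies (1).

Assume (1), say with $M'=M_v(S,B,H)$. The symplectic manifolds $\tM$ and $\tM'$ are birational, so $L$ and $L'$ are Hodge-isometric. By Theorem~\ref{thm:period}, $\lambda^\perp$ is a primitive sub-Hodge structure of both $L$ and $\tH(\sA_V)$, and it contains their $(2,0)$-parts. Hence these two lattices have the same transcendental lattice, and the same holds for $L'$ and $\tH(S,B,\Z)$. Let $N'$ be the lattice of integral $(1,1)$-classes in $\tH(S,B,\Z)$. We conclude that $N_V$ and $N'$ are the orthogonal complements of isometric primitive non-degenerate sublattices in even unimodular lattices of signature $(4,20)$.

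By Witt's cancellation theorem, $N_V\otimes\Q$ and $N'\otimes\Q$ are isometric. As $N'$ contains the isotropic vector $(0,0,1)$, the lattice $N_V$ also contains a non-zero isotropic vector. By Theorem~\ref{thm:Hassett}, this proves (3) in the twisted case.

If $B=0$, then $N'=U\oplus\operatorname{NS}(S)$. This lattice is even and indefinite, of rank at least $3$, and its rank exceeds the minimal number of generators of its discriminant group by at least $2$. By \cite[Corollary~1.13.3]{Nik}, such a lattice is determined by its signature and discriminant form. The lattice $N_V$ has the same invariants, so $N_V\cong N'$ contains $U$. Theorem~\ref{thm:Hassett} again gives (3).
\end{proof}

\begin{remark}
Nothing is lost in (1) by considering only moduli spaces of O'Grady type. For a generic polarisation, the other Mukai vectors giving a moduli space of dimension $10$ are the primitive vectors of square $8$ and the vectors $5w$ with $w$ primitive and isotropic. These moduli spaces are birational to manifolds of type $\mathrm{K3}^{[5]}$. Such manifolds have $b_2=23$, so they are not birational to $\tM$.
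\end{remark}

\end{document}
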